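# Spectra of imaginary cubic toboggans: loss of reality and the large-ℓ limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

The imaginary cubic oscillator with a centrifugal spike is studied on paths winding $N$ times around the origin. For every $\ell>-1/2$ its spectrum is proved either to coincide with the non-winding one or to contain only finitely many real points. An explicit arithmetic condition separates the two cases. At large $\ell$, away from explicit exceptional values, we find all real levels and all complex levels of size $O(\ell^{6/5})$, with errors uniform in $N$. These results correct the harmonic large-$\ell$ formula proposed earlier.

## 1 Introduction

The bound-state problem

$$
\left[-\frac{d^2}{dq^2}+\frac{\ell(\ell+1)}{q^2}+iq^3\right]\psi(q)=E\,\psi(q),\qquad \lambda:=\ell+\tfrac12>0, \tag{1}
$$

has a real spectrum on the line $q=s-i\varepsilon$, by a theorem of Dorey, Dunning and Tateo [1]. Its solutions branch at the origin, so it can also be posed on Znojil's tobogganic paths [2, 3],

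$$
q^{(N)}(s)=-i\,[\,i(s-i\varepsilon)\,]^{2N+1},\qquad s\in\mathbb R,\quad N=0,1,2,\dots \tag{2}
$$

An eigenvalue is then a value of $E$ for which a nonzero solution decays at both ends of the path.

The main result of Ref. [3] is a formula for the low-lying tobogganic levels at large $\ell$, obtained by a formal harmonic approximation. It predicts a ladder of real levels, with spacing of order $\ell^{1/5}$, at

$$
E\sim-u_N\lambda^{6/5},\qquad u_N=\frac{10N+5}{2}\Big(\frac{2}{10N+3}\Big)^{3/5},\qquad u_0<u_1<u_2<\cdots. \tag{3}
$$

We treat the same problem with controlled errors and reach a different answer.

- Except at explicitly listed values of $\ell$, all but finitely many tobogganic eigenvalues are non-real (Theorem 1).
- At large $\ell$ the eigenvalues of size $O(\ell^{6/5})$ form a five-armed star and two complex strings (Theorem 2).
- There are $\ell/5+O(1)$ real levels. At most one lies deep on the negative axis, and its dependence on $N$ has a closed form. The ladder (3) is absent for every $N\ge1$ (Theorem 3).

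Our algebraic tools are the Wronskian relations of Sibuya [4] and of Dorey and Tateo [5]. Eq. (6) below is a form of the known truncation of fusion relations at roots of unity [5, 6].

The closest spectral results are the following. Bíla [7] found numerically that tobogganic levels become complex for non-integer powers at $\ell=0$. Dorey, Millican-Slater and Tateo [8] analysed level mergers on non-winding paths for powers below two. Eremenko and Gabrielov [9] proved that almost all levels are non-real for certain non-integer powers at $\ell=0$. Theorem 1 follows their strategy of finding a power term which survives cancellation. Degano and Masoero [10] proved large-$\ell$ asymptotics for the self-adjoint radial problem. None of these works gives the spectrum of (1) on the paths (2) with $N\ge1$.

Sections 2 and 3 deal with arbitrary $\ell$. The large-$\ell$ technique is developed in Section 4 and applied in Section 5. Throughout, $c$ denotes positive constants and $\omega^a=e^{2\pi ia/5}$.

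## 2 Winding paths and their spectral determinants

With $x=iq$ and $L=\ell(\ell+1)$, Eq. (1) reads $\psi''=(x^3+L/x^2+E)\psi$. We use the following standard facts ([5, Sec. 2]; see [4, 10] for the underlying asymptotic theory).

There is a solution $y(x,E)$, entire in $E$, with $y\sim x^{-3/4}\exp(-\frac25x^{5/2})$ for $|\arg x|<3\pi/5$. The solutions $y_k=\omega^{k/2}y(\omega^{-k}x,\omega^{2k}E)$ decay in the sectors $|\arg x-2\pi k/5|<\pi/5$, and $W[y_k,y_{k+1}]=2i$.

Let $\chi$ be the solution behaving as a multiple of $x^{\ell+1}$ at the origin. With a suitable normalization,

$$
Q_k:=W[y_k,\chi]=\omega^{k\lambda}D(\omega^{2k}E),\qquad D(E)=\prod_{j\ge0}\Big(1+\frac E{e_j}\Big).
$$

Here $e_j>0$ are the eigenvalues of the radial operator $-d^2/dx^2+x^3+L/x^2$. The function $D$ has order $5/6$, and for fixed $\lambda$

$$
\log D(E)=aE^{5/6}(1+o(1)),\qquad E\to\infty,\quad|\arg E|\le\pi-\delta,\quad a>0. \tag{4}
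$$

The ends of the path (2) have $\arg x=\pm(2N+1)\pi/2$. They lie in the sectors $\pm k$, where $2k=5N+2$ for even $N$ and $2k=5N+3$ for odd $N$. The eigenvalues are therefore the zeros of $\Delta_N=W[y_{-k},y_k]/2i$. Put

$$
C=W[y_{-1},y_1]/2i,\qquad G=W[y_1,y_4]/2i. \tag{5}
$$

Since $y_{k+5}(x)=-y_k(e^{-2\pi i}x)$, these are the determinants of the straight lines passing below and above $q=0$, respectively.

The shift $y_k\mapsto y_{k+5}$ is minus the monodromy, so it has determinant $1$ and trace $2\cos2\pi\lambda$. Write $[n]=\sin(2\pi n\lambda)/\sin(2\pi\lambda)$, extended by continuity in $\lambda$. The Cayley–Hamilton theorem gives

$$
y_{k+5n}=[n+1]\,y_k-[n]\,y_{k-5}.
$$

Wronskians are invariant under the shift. Hence $2i\Delta_N$ equals $W[y_{-1},y_{1+5N}]$ for even $N$ and $W[y_1,y_{4+5N}]$ for odd $N$. We obtain

$$
\Delta_N=A\,C+B\,G,\qquad (A,B)=\begin{cases}([N+1],[N]),&N\text{ even},\\ ([N],[N+1]),&N\text{ odd}.\end{cases} \tag{6}
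$$

The numbers $A$ and $B$ never vanish together. The winding thus enters the spectrum only through

$$
\kappa=A/B .
$$

Next define

$$
T(E)=\frac1{D(\omega E)D(\omega^{-1}E)},\qquad T_r=T(\omega^rE),\qquad \Pi=D(\omega^2E)D(\omega^{-2}E).
$$

Any two of the solutions $y_j/Q_j$ differ by a multiple of $\chi$. Consequently $W[y_m,y_n]=2iQ_mQ_n\sum_{j=m}^{n-1}(Q_jQ_{j+1})^{-1}$, and

$$
C=\Pi\,(\omega^{\lambda}T_{-1}+\omega^{-\lambda}T_1),\qquad G=\Pi\,(\omega^{2\lambda}T_{-2}+T_0+\omega^{-2\lambda}T_2). \tag{7}
$$

For $B\ne0$ this yields

$$
\frac{\Delta_N}{B\,\Pi}=\sum_{r=-2}^{2}a_rT_r,\qquad a_0=1,\quad a_{\pm1}=\kappa\,\omega^{\mp\lambda},\quad a_{\pm2}=\omega^{\mp2\lambda}. \tag{8}
$$

The indices of $a_r$ and $T_r$ will be read modulo 5.

## 3 Reality of the spectrum at fixed ℓ

We first compare the two straight lines at large energy. Put

$$
\mu=L(L-2)=(\ell-1)\ell(\ell+1)(\ell+2).
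$$

This polynomial is familiar from the WKB periods of the cubic oscillator; see, e.g., [11, Eq. (3.12)].

**Lemma 1.** *There is $R_0$ such that, for all $\lambda>0$, the functions $C$ and $G$ have no zeros in the region $|\arg(-E)|\le\pi/4$, $|E|\ge R_0(1+\lambda)^{6/5}$. There $G/C=e^\gamma$, where $\gamma$ is holomorphic, real for real $E$, and*

$$
\gamma(E)=\frac{3\pi}8(-E)^{-5/2}\Big[\mu+O\big((1+L^2)|b|^3+|b|+h\big)\Big],\qquad h=|E|^{-5/6},\quad b=Lh^2. \tag{9}
$$

*The estimate is uniform in $\lambda$.*

*Proof.* With $q=|E|^{1/3}\xi$ and $\sigma=-E/|E|$, Eq. (1) becomes

$$
h^2\psi''=U\psi,\qquad U=\sigma+i\xi^3+b/\xi^2,\qquad |b|\le R_0^{-5/3}.
$$

Let $\Gamma_\pm$ be the paths $\xi=s\pm i\epsilon\phi(s)$, where $\phi\ge0$ is smooth, supported in $[-1,1]$, and $\phi(0)=1$. On the real axis $\operatorname{Re}(\sigma+i\xi^3)\ge2^{-1/2}$. Fix $\epsilon$ small and then $R_0$ large. On both paths we then have $\operatorname{Re}U\ge1/2$ and $\operatorname{Re}(\sqrt U\,d\xi/ds)>0$.

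Both paths are therefore progressive, and the WKB expansion holds uniformly along them [12, Ch. 10]. Thus $y_1$ is a constant, the same for both paths, times $\exp(-\int p\,d\xi)(1+O(h^4))$. Here $p=\sum_{j=-1}^3h^jp_j$ is the truncated formal solution of $p^2-p'=U/h^2$:

$$
p_{-1}=\sqrt U,\quad p_0=\frac{U'}{4U},\quad p_1=\frac{U''}{8U^{3/2}}-\frac{5U'^2}{32U^{5/2}},\quad p_2=\Big(\frac{p_1}{2\sqrt U}\Big)'.
$$

Both continuations of $y_1$ grow as $\xi\to-\infty$, so $C,G\ne0$, and their ratio tends to $G/C$. Hence $\gamma=-\oint p\,d\xi+O(h^4)$, with the counterclockwise loop formed by $\Gamma_\pm$ over $[-1,1]$.

The terms $p_0$ and $p_2$ integrate to zero, and $\oint p_1=\frac1{48}\oint U''U^{-3/2}$. Deform the loop to $|\xi|=1/2$, which crosses no zero of $U$, and expand in powers of $(i\xi^3+b/\xi^2)/\sigma$. The residue of $p_{-1}$ contains only $b^2,b^5,\dots$, and that of $p_1$ only $b,b^4,\dots$ Explicitly,

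$$
\oint p_{-1}=-\frac{3\pi}8\sigma^{-5/2}b^2+O(|b|^5),\qquad \oint p_1=\frac{3\pi}4\sigma^{-5/2}b+O(b^4).
$$

Finally $\oint p_3=O(|b|)$, because at $b=0$ the integrand is holomorphic inside the loop. Summing the terms gives (9). For $E<0$ the ratio $G/C$ is real and $\gamma(-\infty)=0$, so $\gamma$ is real. ∎

The lemma also controls the positive axis. For $B\ne0$ and $|\arg E|\le\pi/20$, rewrite (8) as

$$
\frac{\Delta_N}{B\,\Pi}=2\sqrt{T_2T_{-2}}\;(\cos\Theta+\rho), \tag{10}
$$

$$
\Theta=\frac{4\pi\lambda}5+\frac1{2i}\log\frac{T_{-2}}{T_2},\qquad \rho=\frac{a_{-1}T_{-1}+T_0+a_1T_1}{2\sqrt{T_2T_{-2}}}.
$$

The branches are continued from $T(0)=1$. Both $\Theta$ and $\rho$ are real for $E>0$.

By (4), $-\log|T(te^{i\varphi})|/(at^{5/6})$ tends to $\cos(5\varphi/6)$ for $|\varphi|<3\pi/5$, and to $0$ for $3\pi/5<|\varphi|\le\pi$. In our sector $T_0$ and $T_{\pm1}$ are therefore exponentially smaller than $T_{\pm2}$, and

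$$
\rho=O\big((1+|\kappa|)\,e^{-c|E|^{5/6}}\big). \tag{11}
$$

Applying (7) at the point $\omega^2E$ we find

$$
e^{\gamma(\omega^2E)}=\frac{\omega^{2\lambda}T_0+T_2+\omega^{-2\lambda}T_{-1}}{\omega^\lambda T_1+\omega^{-\lambda}T_{-2}}=e^{2\pi i\lambda-2i\Theta}\big(1+O(e^{-c|E|^{5/6}})\big).
$$

Since $(-\omega^2E)^{-5/2}=iE^{-5/2}$, for $\mu\ne0$ there is an integer $m$ such that

$$
\Theta(E)=\pi(\lambda+m)-\frac{3\pi}{16}\,\mu\,E^{-5/2}(1+o(1)). \tag{12}
$$

**Theorem 1.** *Let $\ell>-1/2$ and $N\ge1$, and let $N'$ be the even member of $\{N,N+1\}$. Suppose that*

$$
\ell\in\{0,1\},\qquad\text{or}\qquad 2N'\ell\in\mathbb Z\ \text{ and }\ 2\ell\notin\mathbb Z. \tag{13}
$$

*Then the spectrum coincides with that for $N=0$ and is real. In every other case there are infinitely many eigenvalues, and only finitely many of them are real.*

*Proof.* The second alternative in (13) means $B=0$, so $\Delta_N=AC$. At $\ell=0$ there is no singularity. At $\ell=1$ the series $x^{-1}\sum d_jx^j$ obeys $j(j-3)d_j=Ed_{j-2}+d_{j-5}$. Since $d_1=0$, no logarithm arises at $j=3$. For these two values all solutions are single-valued, so $G=C$ and $\Delta_N=\pm C$. The zeros of $C$ are real by [1].

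In all remaining cases $B\ne0$ and $\mu\ne0$. As $E\to-\infty$ we have $\Delta_N=BC(\kappa+e^\gamma)$, where $\gamma\to0$ and $\gamma\ne0$ by (9). This is eventually nonzero, also when $\kappa=-1$. As $E\to+\infty$, Eq. (12) gives $|\cos\Theta|\ge cE^{-5/2}$, which exceeds $|\rho|$ by (11). So there are finitely many real zeros.

By (4) and (8), $\Delta_N\to0$ along the positive axis, so it is not a polynomial. It is entire of order at most $5/6$. Hadamard's theorem then gives infinitely many zeros. ∎

## 4 The large-ℓ technique

From now on $E=\lambda^{6/5}u$. The constant $u_0$ of (3) equals $\min_{x>0}(x^3+x^{-2})$. On $\Omega=\mathbb C\setminus(-\infty,-u_0]$ define

$$
f(u)=\int_0^\infty\Big(\sqrt{u+x^3+x^{-2}}-\sqrt{x^3+x^{-2}}\Big)dx,\qquad f'(0)=\frac{\Gamma(2/5)\Gamma(1/10)}{10\sqrt\pi}, \tag{14}
$$

and set

$$
F(u)=f(\omega u)+f(\omega^{-1}u),\qquad \Phi(u)=\frac{F(\omega^2u)-F(\omega^{-2}u)}{2i}. \tag{15}
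$$

The function $\operatorname{Re}f$ is continuous on $\mathbb C$. Scaling $x$ by $|u|^{1/3}$ gives $f(u)\sim au^{5/6}$ for $|\arg u|\le\pi-\delta$, with $a=\int_0^\infty(\sqrt{1+x^3}-x^{3/2})\,dx$.

**Lemma 2.** *As $\lambda\to\infty$, $\log D(E)=\lambda f(u)+O(1/\lambda)$. This holds uniformly on compact subsets of $\Omega$ and in the whole sectors $|\arg u|\le\pi-\delta$.*

*Proof.* Put $x=\lambda^{2/5}e^t$ and $\psi=x^{1/2}\phi$. Then $\ddot\phi=\lambda^2P_u\phi$, with $P_u=1+ue^{2t}+e^{5t}$. For $u\in\Omega$ we have $\operatorname{Re}\sqrt{P_u}>0$, so the real $t$-axis is progressive.

Let $s=|u|e^{2t}+e^{5t}$. On the stated sets $|P_u|\ge c(1+s)$, while $|\dot P_u|,|\ddot P_u|\le25s$ and $\dot s\ge2s$. The error-control integral $\int|P_u^{-1/4}\partial_t^2P_u^{-1/4}|\,dt$ is thus bounded by a constant times $\int_0^\infty(1+s)^{-3/2}ds$. The Liouville–Green theorem [12, Ch. 6] gives

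$$
\frac{y(x,E)}{y(x,0)}=\Big(\frac{P_0}{P_u}\Big)^{1/4}\exp\Big(\lambda\int_t^\infty\big(\sqrt{P_u}-\sqrt{P_0}\big)dt'\Big)\big(1+O(1/\lambda)\big).
$$

As $t\to-\infty$ the left side tends to $D(E)$. ∎

In particular, (4), (11) and (12) remain valid when $\lambda$ and $|u|$ both tend to infinity.

Off the cuts, Lemma 2 gives $T_r=e^{-\lambda F(\omega^ru)}(1+O(1/\lambda))$. The next lemma decides which term of (8) is largest.

**Lemma 3.** *Let $g(u)=uf'(u)$.*

*(a) $\operatorname{Im}g>0$ in the upper half-plane. Also $\operatorname{Im}(uF'(u))>0$ there, off the slit $\{ve^{3\pi i/5}:v\ge u_0\}$.*

*(b) The function $\Psi(v)=\operatorname{Re}F(ve^{3\pi i/5})-F(-v)$ satisfies $\Psi'(v)<0$ for $v>u_0$.*

*Proof.* We have $g(u)=\frac12\int_0^\infty u\,(u+x^3+x^{-2})^{-1/2}dx$. The argument of the integrand lies between $\frac12\arg u$ and $\arg u$, so $\operatorname{Im}g>0$. The same integral shows that $g=O(|u|^{5/6})$ at infinity, and that $g$ grows at most logarithmically at $-u_0$.

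Fix $v>u_0$ and let $P(x)=1-vx^2+x^5$. Its real roots satisfy $x_0<0<x_1<x_2$ and $|x_0|<x_1$. The five roots sum to zero, so the remaining pair $te^{\pm i\varphi}$ has $\pi/2<\varphi<\pi$. At a root $x^3+x^{-2}$ is real, which gives $t^5\sin3\varphi=\sin2\varphi<0$ and hence $\varphi<2\pi/3$.

Rotating the integration variable, we get

$$
g(-\omega^{2j}v)=-\frac v2\int_0^{\omega^j\infty}\frac{x\,dx}{\sqrt P},\qquad j=\pm1,\pm2. \tag{16}
$$

By the location of the roots, the rays $j=\pm1$ can be moved to the edges of the positive axis, and the rays $j=\pm2$ to the edges of the negative axis. Let $I_0,I_1,I_2,I_3$ be the integrals of $|x|\,|P|^{-1/2}$ over $(x_0,0)$, $(0,x_1)$, $(x_1,x_2)$ and $(x_2,\infty)$. Then

$$
g(-v\pm i0)=-\frac v2(I_1\mp iI_2+I_3),\qquad g(-\omega^{-2}v)=-\frac v2(I_1-iI_2-I_3).
$$

Now $uF'(u)=g(\omega u)+g(\omega^{-1}u)$. On the two edges of the slit this equals $-v(I_1-iI_2)$ and $-vI_1$. On the real axis it is real.

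The harmonic function $\operatorname{Im}(uF')$ thus has nonnegative boundary values, not all zero. It grows with exponent at most $5/6<1$ at infinity and at most logarithmically at the tip of the slit. The Phragmén–Lindelöf principle and the strong maximum principle prove (a).

At $u=-v$, Eq. (16) with $j=\pm2$ gives $uF'(u)=-vI_0$. Hence $\Psi'=I_0-I_1$. With $w=1-P(x)$, both integrals take the form

$$
\int_0^1\frac{dw}{(2v-5x^3)\sqrt{1-w}}, \tag{17}
$$

where $x<0$ for $I_0$ and $x>0$ for $I_1$. So $I_0<1/v<I_1$, which proves (b). ∎

Part (a) has two consequences. First, $u\Phi'(u)=\operatorname{Im}(\omega^2uF'(\omega^2u))$ for $u>0$, so

$$
\Phi'(u)>0\quad(u\ge0),\qquad \Phi'(0)=f'(0)\Big(\sin\frac{2\pi}5-\sin\frac\pi5\Big). \tag{18}
$$

Second, $\operatorname{Re}f(te^{i\varphi})$ and $\operatorname{Re}F(te^{i\varphi})$ are even in $\varphi$ and strictly decreasing on $[0,\pi]$. Since $F'(0)>0$, compactness gives

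$$
\operatorname{Re}F(te^{i\varphi_1})-\operatorname{Re}F(te^{i\varphi_2})\ge c\,t\qquad\text{for }t\le R,\quad|\varphi_1|+\delta\le|\varphi_2|\le\pi. \tag{19}
$$

Thus the largest term of (8) is the one for which $\omega^ru$ is nearest to the negative axis. To use this rule on the cuts we need a lower bound for $D$ near its zeros.

**Lemma 4.** *For $R>u_0$ the segment $[-R,-u_0]$ has a complex neighbourhood $\mathcal U$ with the following property. For each $\eta>0$ and all large $\lambda$,*

$$
|D(E)|\ge e^{\lambda(\operatorname{Re}f(u)-2\eta)}
$$

*in $\mathcal U$, outside disjoint $u$-discs of radius $e^{-\eta\lambda}$. Each disc contains at most one zero of $D$.*

*Proof.* By (7),

$$
J:=CD=\omega^\lambda D(\omega^2E)+\omega^{-\lambda}D(\omega^{-2}E)=\omega^{-\lambda}D(\omega^{-2}E)\big(1+e^{2i\lambda\vartheta(u)}\big).
$$

The function $\vartheta$ is real on the real axis. By Lemma 2 it converges uniformly, near the segment, to $2\pi/5+[f(\omega^2u)-f(\omega^{-2}u)]/2i$. On the segment the derivative of this limit is $\operatorname{Im}g(\omega^2u)/u\ne0$.

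Hence $\vartheta$ is uniformly bi-Lipschitz on a fixed neighbourhood. The zeros of $J$ there are simple, real and at least $c/\lambda$ apart. Outside the discs of radius $e^{-\eta\lambda}$ around them,

$$
|J|\ge c\,e^{-\eta\lambda}\max_\pm|D(\omega^{\pm2}E)|.
$$

The subharmonic functions $\lambda^{-1}\log|D|$ are locally uniformly bounded above, because $|D(E)|\le D(|E|)$. They converge to $\operatorname{Re}f$ off the cut, hence in $L^1_{\rm loc}$ [13, Thm. 4.1.9]. Apply the sub-mean-value inequality on small discs to $\log|C|=\log|J|-\log|D|$. By continuity of $\operatorname{Re}f$ we get, uniformly near the segment,

$$
\lambda^{-1}\log|C|\le\max_\pm\operatorname{Re}f(\omega^{\pm2}u)-\operatorname{Re}f(u)+o(1). \tag{20}
$$

The bound on $D=J/C$ follows. ∎

## 5 The large-ℓ spectra at tobogganic N > 0

We shall impose bounds on $\kappa$. For integer or half-integer $\ell$ one has $1/2\le|\kappa|\le2$ for all $N\ge1$. For a given $N$, the condition $1/K\le|\kappa|\le K$ excludes a periodic set of values of $\ell$ whose density tends to zero as $K\to\infty$.

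**Theorem 2.** *Fix $K>1$ and $R>u_0$. There are $M,c,\lambda_0>0$ such that the following holds for $\lambda\ge\lambda_0$, uniformly over all $N\ge1$ with $1/K\le|\kappa|\le K$.*

*(i) Core. For bounded $\zeta=F'(0)\lambda^{-1/5}E$ we have $\Delta_N/(B\Pi)=Z(\zeta)+O(1/\lambda)$, where*

$$
Z=e^{-\zeta}+2\kappa\,e^{-\zeta\cos\frac{2\pi}5}\cos\Big(\frac{2\pi\lambda}5+\zeta\sin\frac{2\pi}5\Big)+2e^{\zeta\cos\frac\pi5}\cos\Big(\frac{4\pi\lambda}5+\zeta\sin\frac\pi5\Big).
$$

*If $\kappa$ and $\omega^\lambda$ converge along a sequence $\lambda\to\infty$, the rescaled eigenvalues converge locally to the zeros of the limiting $Z$.*

*(ii) Five arms. For $k=0,\pm1,\pm2$ there are eigenvalues $E=\omega^k\lambda^{6/5}v$, with $v$ near the positive axis and*

$$
\lambda\Phi(v)=\pi\big(n+\tfrac12\big)+\beta_k+O\big(\lambda^{-1}+e^{-c\lambda|v|}\big),\qquad n\in\mathbb Z, \tag{21}
$$

$$
\beta_0=-\frac{4\pi\lambda}5,\qquad\beta_1=\beta_{-2}=\frac{\pi\lambda}5-\frac i2\log\kappa,\qquad\beta_2=\beta_{-1}=\frac{\pi\lambda}5+\frac i2\log\kappa.
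$$

*(iii) Two strings. There are eigenvalues $E=e^{\pm i\pi/5}e_j+O(e^{-c\lambda})$.*

*Every eigenvalue in the annulus $M/\lambda\le|u|\le R$ is of type (ii) or (iii). Each label $(k,n)$ or $(\pm,j)$ whose leading-order position lies in this annulus carries exactly one simple eigenvalue.*

*Proof.* For $u=O(1/\lambda)$, Lemma 2 gives $T_r=\exp(-\omega^r\zeta)+O(1/\lambda)$. Eq. (8) and Hurwitz's theorem prove (i).

We now work in $|u|\le R+1$. Consider first a thin sector $u=\omega^kv$, $|\arg v|\le\delta$. The sum (8) equals $\sum_ra_{r-k}T(\omega^r\lambda^{6/5}v)$. By (19), the terms $r=\pm2$ exceed the others by a factor at least $c\,e^{c\lambda|v|}$. Moreover,

$$
\frac{T(\omega^{-2}\lambda^{6/5}v)}{T(\omega^{2}\lambda^{6/5}v)}=e^{2i\lambda\Phi(v)+O(1/\lambda)},\qquad\frac{a_{2-k}}{a_{-2-k}}=e^{2i\beta_k}.
$$

Up to a nonvanishing factor, $\Delta_N$ is therefore

$$
\cos\big(\lambda\Phi(v)-\beta_k+O(1/\lambda)\big)+O(e^{-c\lambda|v|}).
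$$

By (18), $\Phi$ is univalent near $[0,R+1]$. Rouché's theorem in the variable $\lambda\Phi(v)$ gives exactly the simple zeros (21), once $M$ is large.

Outside these five sectors, one of the points $\omega^ru$ is nearer to the negative axis than all the others, by an angle of at least $2\delta$. Away from the sets $\omega^k\mathcal U$, Lemma 2 and (19) show that its term dominates the rest of (8) for $\lambda|u|\ge M$. So there are no eigenvalues there.

In $\omega^k\mathcal U$ the dominant term has neither zeros nor poles. Only two subdominant terms contain the factor $1/D(\omega^{-k}E)$. For small $\eta$, Lemma 4 shows that the domination persists outside the exceptional discs and on their boundaries. By Rouché's theorem, $\Delta_N$ has as many zeros in each disc as $\Pi$ has. The zeros of $\Pi$ are the points $e^{\pm i\pi/5}e_j$. This proves (iii) and completeness. ∎

On the real axis no restriction on the size of $E$ is needed.

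**Theorem 3.** *(a) Fix $\delta>0$. For all sufficiently large $\lambda$ and every $N$, at most one real eigenvalue lies below $-(u_0+\delta)\lambda^{6/5}$.*

*(b) Fix $K>1$. There are $M,c,\lambda_0>0$ such that, for $\lambda\ge\lambda_0$ and uniformly over all $N\ge1$ with $|\kappa|\le K$, the entire real spectrum consists of the following $\ell/5+O(1)$ levels.*

1. *A bounded number of levels of size $O(\lambda^{1/5})$, described as in Theorem 2(i).*

2. *One simple positive level $E_n$ for each integer $n<\ell$ with $\nu:=n+\frac12-\frac45\lambda\ge M$. It satisfies*
$$
\lambda\,\Phi(\lambda^{-6/5}E_n)=\pi\nu+O(\lambda^{-1}+e^{-c\nu}). \tag{22}
$$

3. *If $\kappa<-1$, and only then, one further level*
$$
E_*=-\Big(\frac{3\pi\lambda^4}{8\ln|\kappa|}\Big)^{2/5}\big(1+O(\lambda^{-2})\big). \tag{23}
$$

*Proof of (a).* Take the line $q=s-i\tau$ with $\tau^5=2\lambda^2/3$. On it,

$$
\operatorname{Re}(iq^3+L/q^2)\ge-\tau^3-\lambda^2/\tau^2=-u_0\lambda^{6/5}.
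$$

Multiplying (1) by $\bar\psi$ and integrating shows that $C$ has no zeros with $\operatorname{Re}u<-u_0$.

Near $[-R,-u_0-\delta]$ the functions $\lambda^{-1}\log|C|$ are thus harmonic, and they are bounded above by (20). Off the real axis they converge to the main term of (20), because the two terms of $J$ have different exponential sizes there. By Harnack's theorem they converge locally uniformly, together with their derivatives.

In the same neighbourhood $G=\Pi T_0(1+O(e^{-c\lambda}))$. Hence $\lambda^{-1}\log|G/C|\to\Psi(-u)$ in $C^1$ on the segment. By Lemma 3(b), $|G/C|$ increases strictly with $E$ there.

For $u\le-R$ with $R$ large, the same monotonicity follows from (9) and Cauchy's estimate. So $G/C$ is positive and strictly increasing on the whole half-line. The equation $A+B\,G/C=0$ has at most one solution on it.

*Proof of (b).* The estimate in Theorem 2(i) needs only $|\kappa|\le K$. The functions $Z$ form a compact family, and none vanishes identically. The core therefore contains a bounded number of eigenvalues.

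*Negative axis.* Here the dominant coefficient in (8) is $a_0=1$. The proof of Theorem 2 thus excludes eigenvalues in $-R\le u\le-M'/\lambda$, for large $M'$, without a lower bound on $|\kappa|$.

For $u\le-R$ the eigenvalue condition is $e^\gamma=-\kappa$. On this half-line $\gamma$ increases from $0$ to a value at least $c\lambda>\ln K$. A solution exists exactly when $\kappa<-1$. At that solution (9) gives $|E|^{5/2}\ge c\lambda^4$, so $|b|^3=O(\lambda^{-2})$. Since $\mu=\lambda^4(1+O(\lambda^{-2}))$, Eq. (23) follows.

*Positive axis.* For $u\ge M'/\lambda$ we have $|\rho|<1/2$. By (10), the eigenvalues are the solutions of

$$
\Theta-(-1)^n\arcsin\rho=\pi\big(n+\tfrac12\big),\qquad n\in\mathbb Z. \tag{24}
$$

Both functions $\Theta\mp\arcsin\rho$ have positive derivative. Indeed, for $u\le R$, Lemma 2, Eqs. (18) and (19), and Cauchy's estimate give

$$
d\Theta/du\ge c\lambda,\qquad d\rho/du=O(u^{-1}e^{-c\lambda u}),
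$$

which suffices for large $M'$. For $u\ge R$, apply Cauchy's estimate to (11) and (12) in their sector.

By Lemma 2, $\Theta=4\pi\lambda/5+\lambda\Phi(u)+O(1/\lambda)$ uniformly for $u>0$. Comparison with (12) gives

$$
\lambda\big(\Phi(\infty)-\pi/5\big)=\pi m+O(1/\lambda),\qquad m\in\mathbb Z,
$$

for all large real $\lambda$. This forces $\Phi(\infty)=\pi/5$ and $m=0$.

The left side of (24) therefore increases to the limit $\pi\lambda$, which it does not attain. Beyond the core, Eq. (24) has one simple solution when $n+\frac12<\lambda$ and none otherwise. At this solution $\nu=O(\lambda\min(u,1))$, so $\rho=O(e^{-c\nu})$. This gives (22), and counting the integers $n$ finishes the proof. ∎

At the two ends of the positive family, Eqs. (22) and (12) give

$$
E_n\sim\frac{\pi\nu}{\Phi'(0)}\,\lambda^{1/5}\quad(1\ll\nu\ll\ell),\qquad E_n\sim\Big(\frac{3\lambda^4}{16(\ell-n)}\Big)^{2/5}\quad(0<\ell-n\ll\ell).
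$$

For integer $\ell$ one has $\kappa=-(N+1)/N$ at even $N$ and $\kappa=-N/(N+1)$ at odd $N$. At large integer $\ell$ the deep level thus exists precisely for even $N\ge2$, and

$$
E_*^{[N]}=-\left(\frac{3\pi(\ell+\frac12)^4}{8\ln(1+1/N)}\right)^{2/5}\big(1+O(\ell^{-2})\big), \tag{25}
$$

uniformly in $N$.

We can now return to (3). Since $u_N>u_0$, Theorem 3(a) excludes that ladder for every $N\ge1$, with no condition on $\kappa$. The source of the discrepancy is the rectified equation of Ref. [3], which contains the term $(2N+1)^2y^{4N}E$ in the rectified coordinate $y$. That term is frozen at the stationary point of the remaining potential. For $E$ of order $\ell^{6/5}$, however, it is as large as that potential and moves the stationary point. At $N=0$ the term is constant and the difficulty does not arise.

## 6 Summary

Winding acts on the spectrum of the imaginary cubic oscillator through the single number $\kappa$. Whenever it changes the spectrum at all, it leaves only finitely many levels real.

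At large $\ell$ and bounded $\kappa$, most real levels are positive and depend on $N$ only through the exponentially small term $\rho$. The topology is visible in the core, in the offsets of the four complex arms, and in the single level (23). For integer $\ell$ and even $N$ this level does fall as $N$ grows, as Ref. [3] anticipated for the low-lying spectrum, but its size is of order $\ell^{8/5}$.

Two regimes have not been resolved here. One is the crossover $\kappa\to\infty$ near the values (13), where the large-$\ell$ analysis gives only Theorem 3(a). The other concerns the individual non-real levels when $|E|\gg\ell^{6/5}$ or $\kappa\to0$.

## Appendix A. Two checks in solvable limits

At $E=0$ the decaying solution is a multiple of $x^{1/2}K_{2\lambda/5}(\frac25x^{5/2})$. With $\alpha=2\pi\lambda/5$, the continuation formula for this Bessel function gives

$$
W[y_m,y_n]/2i=\sin((n-m)\alpha)/\sin\alpha .
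$$

For even $N$, Eq. (6) then reduces to the identity

$$
\sin((5N+2)\alpha)\sin5\alpha=\sin(5(N+1)\alpha)\sin2\alpha+\sin(5N\alpha)\sin3\alpha.
$$

For odd $N$ it reduces to the same identity with 2 and 3 interchanged.

The constant $3\pi/8$ in (9) can be recovered independently from Section 4. For large $v$ one has $|x|\sim(w/v)^{1/2}$ in (17), so

$$
-\Psi'(v)=I_1-I_0\sim\frac52\,v^{-7/2}\int_0^1\frac{w^{3/2}\,dw}{\sqrt{1-w}}=\frac52\cdot\frac{3\pi}8\,v^{-7/2}.
$$

This agrees with $\gamma/\lambda\sim\frac{3\pi}8v^{-5/2}$ from Lemma 1.
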